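\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Embedding solvmanifolds by one conjugation]{Embedding solvmanifolds in symmetric spaces by one conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jablonski proved that a completely solvable Einstein Lie group has a faithful triangular representation which is an isometric embedding into a symmetric space. We give a short proof, consisting of one $3\times 3$ block matrix and one linear equation. The argument uses no special property of the metric. It therefore extends the theorem to every left-invariant metric on every simply-connected, completely solvable Lie group, including nilpotent groups of any step.
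\end{abstract}

\maketitle

Tamaru \cite{Tamaru} used parabolic subgroups to find Einstein solvmanifolds inside symmetric spaces of non-compact type. Jablonski \cite{Jablonski} then showed that every Einstein solvmanifold sits isometrically in some symmetric space. His proof depends on the weight space decomposition of an Einstein solvable Lie algebra, and on that decomposition being orthogonal.

\begin{question*}
How much of this structure does the embedding need?
\end{question*}

We will see that a faithful triangular representation is enough. Let $T(n,\R)$ be the group of lower triangular matrices with positive diagonal entries. It acts simply transitively on $GL(n,\R)/O(n,\R)$, and in this way acquires left-invariant, symmetric metrics. All Lie groups below are connected, and we keep the terminology of \cite{Jablonski}.

\begin{defin}
A Lie group $S$ with a left-invariant metric has an \emph{isomorphic, isometric embedding} if, for some $n$ and some left-invariant, symmetric metric on $T(n,\R)$, there is a homomorphism $S\to T(n,\R)$ that is an embedding and induces the given metric on $S$.
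\end{defin}

\begin{thm}[Jablonski]\label{thm: Einstein}
A completely solvable Lie group with a left-invariant Einstein metric, assumed simply-connected if it is flat, has an isomorphic, isometric embedding.
\end{thm}

The proviso on flat groups is implicit in \cite{Jablonski}, where all Einstein solvmanifolds are simply-connected. It is needed because $T(n,\R)$ contains no torus. A non-flat Einstein solvmanifold is isometric to a group as in the theorem \cite{Heber,Lauret}, and so is a submanifold of a symmetric space. This result motivated the study of Ricci soliton subgroups of Iwasawa groups in \cite{DST}. For a recent extension of Tamaru's construction in another direction, see \cite{KerrPayne}.

The only earlier proof we know of is the original one. It runs an induction over the quotients of the Lie algebra by the top eigenspaces of a positive derivation. It then balances the scalings on the different eigenspaces using automorphisms, and finally corrects the metric on a complement of the nilradical. Our proof has no induction and never decomposes the Lie algebra. It applies equally to any other left-invariant metric.

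\begin{thm}\label{thm: all metrics}
A simply-connected, completely solvable Lie group with an arbitrary left-invariant metric has an isomorphic, isometric embedding.
\end{thm}

In \cite{Jablonski} this is proved for Ricci solitons, for 2-step nilpotent groups, and for a class of metrics called admissible. The nilpotent case is suspected there, and the general case is left open.

Several ingredients of our proof come from \cite{Jablonski}: working on the Lie algebra and up to a large scale, starting from the adjoint representation, modifying it by direct sums and triangular conjugation, and writing a positive definite form as $|LX|^2$. What we add is a particular conjugation, Eqn.~\ref{eqn: phi}, which places the whole Lie algebra in one corner of the matrix.

\section{Preliminaries}\label{sec: preliminaries}

We first pass to Lie algebras. In a simply-connected solvable Lie group, such as $T(n,\R)$, every connected Lie subgroup is closed and simply-connected \cite[Theorem 3.18.12]{Varadarajan}. A homomorphism $S\to T(n,\R)$ with injective differential is a covering of its image, so it is an isomorphism onto a closed, simply-connected subgroup. In particular, if $S$ is simply-connected with Lie algebra $\fs$, every faithful representation $\phi:\fs\to\ft(n,\R)$ integrates to an embedding of $S$. Here $\ft(n,\R)$ is the Lie algebra of lower triangular matrices.

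\subsection*{The metric and its scale}
The standard symmetric metric on $T(n,\R)$ is given at the identity by
\begin{equation}\label{eqn: metric}
|Y|_{\ft}^2 = 2\sum_i Y_{ii}^2+\sum_{i>j}Y_{ij}^2,\qquad Y\in\ft(n,\R).
\end{equation}
Its positive multiples are also symmetric, and homomorphisms pull left-invariant metrics back to left-invariant metrics. So, for simply-connected $S$, it suffices to find a representation $\phi:\fs\to\ft(n,\R)$ and a constant $c>0$ with
\begin{equation}\label{eqn: goal}
|\phi(X)|_\ft^2=c\,|X|^2\qquad\text{for all }X\in\fs.
\end{equation}
Such a $\phi$ is faithful, and it gives an isometric embedding once the metric on $T(n,\R)$ is divided by $c$.

\subsection*{Einstein solvmanifolds are triangular}
A solvable Lie algebra $\fs$ is \emph{completely solvable} if each $\ad X$ has only real eigenvalues. By Lie's theorem, a real representation of a solvable Lie algebra with only real eigenvalues is lower triangular in some basis \cite[Corollary 1.29]{Knapp}. Thus we may regard $\ad$ as a map $\fs\to\ft(d,\R)$, where $d=\dim\fs$.

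Let $S$ be as in Theorem \ref{thm: Einstein}. If $S$ is not flat, we use one of the standard facts from which \cite{Jablonski} also starts, due to Heber and Lauret \cite{Heber,Lauret}:
\begin{equation}\label{eqn: A}
\text{for some $A\in\fs$, the eigenvalues of $\ad A$ on the nilradical $\fn$ are positive.}
\end{equation}
The center of $\fs$ lies in $\fn$ and is killed by $\ad A$, so it is zero and $\ad$ is faithful. The first paragraph of this section, applied to $\Ad:S\to T(d,\R)$, shows that $S$ is simply-connected.

If $S$ is flat, then $\fs$ is the sum of an abelian ideal and an abelian subalgebra acting skew-symmetrically \cite[Theorem 1.5]{Milnor}. The eigenvalues are real, so this action is trivial. Then $\fs$ is abelian, and hence isomorphic to an algebra of diagonal matrices.

In both cases, $S$ is simply-connected and $\fs$ has a faithful, lower triangular representation. We make no further use of the Einstein condition.

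\section{Isomorphically embedding triangular Lie algebras}

By Section \ref{sec: preliminaries}, Theorem \ref{thm: Einstein} is a consequence of the following statement of linear algebra.

\begin{thm}\label{thm: general}
Let $\fs$ be a Lie algebra of dimension $d$ with a faithful representation $\rho_0:\fs\to\ft(m,\R)$, and give $\fs$ any inner product. For every sufficiently large $c$, there is a representation $\phi:\fs\to\ft(1+m^2+d,\R)$ satisfying Eqn.~\ref{eqn: goal}.
\end{thm}

\begin{remark}
The admissible metric Lie algebras of \cite[Section 2]{Jablonski} are, by definition, completely solvable and satisfy (\ref{eqn: A}). Taking $\rho_0=\ad$, we also recover the more general theorem proved there.
\end{remark}

\subsection{Strategy}
In Step 1 we write down a representation whose lower left block is $t^2LX$, where $L$ is any matrix we like, and whose other blocks are of lower order in $t$. In Step 2 we take $t$ large and choose $L$ to compensate exactly for the other blocks.

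\section{Step 1: Putting the Lie algebra in a corner}

Identify $\fs$ with Euclidean $\R^d$ by an orthonormal basis. Let $\rho:\fs\to\ft(N,\R)$, with $N=m^2$, be the direct sum of $m$ copies of $\rho_0$. Let $v\in\R^N$ be the vector obtained by stacking the $m$ standard basis vectors of $\R^m$. Then $\rho(X)v$ lists the columns of $\rho_0(X)$, so the map $X\mapsto\rho(X)v$ is injective. Fix a linear left inverse $P:\R^N\to\R^d$, so that
\[
P\rho(X)v=X\qquad\text{for all }X\in\fs.
\]
For $t>0$ and any $d\times d$ matrix $L$, define, in blocks of sizes $1$, $N$, $d$,
\begin{equation}\label{eqn: phi}
\phi(X)=\begin{pmatrix}
0&0&0\\
t\rho(X)v&\rho(X)&0\\
t^2LX&tLP\rho(X)&0
\end{pmatrix},
\qquad
U=\begin{pmatrix}
1&0&0\\
-tv&\Id&0\\
0&tLP&\Id
\end{pmatrix}.
\end{equation}
The matrix $\phi(X)$ is lower triangular and $U$ is invertible. Since $P\rho(X)v=X$,
\[
\phi(X)\,U=
\begin{pmatrix}
0&0&0\\
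0&\rho(X)&0\\
0&tLP\rho(X)&0
\end{pmatrix}
=U\begin{pmatrix}
0&0&0\\
0&\rho(X)&0\\
0&0&0
\end{pmatrix}.
\]
So $\phi$ is conjugate to $0\oplus\rho\oplus0$, and is therefore a representation.

\section{Step 2: Solving for the metric}

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and put $h(X)=|LX|^2$. Adding the contributions of the four blocks of $\phi(X)$ to Eqn.~\ref{eqn: metric} gives
\[
|\phi(X)|_\ft^2=t^4h(X)+t^2\sum_{j=1}^N h\big(P\rho(X)e_j\big)+t^2|\rho(X)v|^2+|\rho(X)|_\ft^2 .
\]
On the finite-dimensional vector space of all quadratic forms $q$ on $\fs$, define a linear operator $K$ by
\[
(Kq)(X)=\sum_{j=1}^N q\big(P\rho(X)e_j\big).
\]
It depends on neither $t$ nor $L$. Eqn.~\ref{eqn: goal}, with $c=t^4$, is now a linear equation for $h$:
\begin{equation}\label{eqn: linear}
\big((\Id+t^{-2}K)h\big)(X)=|X|^2-t^{-2}|\rho(X)v|^2-t^{-4}|\rho(X)|_\ft^2 .
\end{equation}
As $t\to\infty$, the operator on the left tends to $\Id$ and the form on the right tends to $|\cdot|^2$. Hence, for all large $t$, Eqn.~\ref{eqn: linear} has a unique solution $h_t$ among quadratic forms, and $h_t\to|\cdot|^2$. Positive definiteness is an open condition, so for all large $t$ we have $h_t(X)=|LX|^2$ for some $d\times d$ matrix $L$. With this $L$, the representation $\phi$ satisfies $|\phi(X)|_\ft^2=t^4|X|^2$. This proves Theorem \ref{thm: general}, and with it Theorem \ref{thm: Einstein}. \qed

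\begin{remark}
The Frobenius inner product on $\ft(n,\R)$ is also allowed in \cite{Jablonski}. Using it changes only the term $|\rho(X)|_\ft^2$, so the same proof applies.
\end{remark}

\section{Arbitrary left-invariant metrics}

For Theorem \ref{thm: all metrics}, we need a replacement for the adjoint representation when $\fs$ has a center. It is supplied by the following classical form of Ado's theorem, which we derive from the usual form for completeness.

\begin{lemma}\label{lemma: Ado}
Every completely solvable Lie algebra $\fs$ has a faithful representation into some $\ft(m,\R)$.
\end{lemma}

\begin{proof}
Ado's theorem \cite[Theorem B.8]{Knapp} gives a faithful representation $\sigma$ of $\fs$ on a finite-dimensional complex vector space $V$ in which the nilradical $\fn$ acts by nilpotent operators. By Lie's theorem, $\sigma$ is triangular over $\mathbb C$. Its diagonal entries $\chi_j:\fs\to\mathbb C$ vanish on $\fn$, which contains $[\fs,\fs]$. We will remove their imaginary parts.

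Let $\mathcal B\subset\fs^*$ be the finite set of functionals $\operatorname{Im}\chi_j$, and choose $H\in\fs$ at which distinct members of $\mathcal B$ take distinct values. Then $V=\bigoplus_{\beta\in\mathcal B}V_\beta$, where $V_\beta$ is the sum of the generalized eigenspaces of $\sigma(H)$ whose eigenvalues have imaginary part $\beta(H)$. If $X$ lies in the generalized $\lambda$-eigenspace of $\ad H$, then $\sigma(X)$ maps the generalized $\mu$-eigenspace of $\sigma(H)$ into the one for $\mu+\lambda$. Every such $\lambda$ is real, so each $V_\beta$ is $\fs$-invariant.

The composition factors of $V_\beta$ are among the $\chi_j$, and by the choice of $H$ they all have imaginary part $\beta$. Since each $\beta$ vanishes on $\fn\supset[\fs,\fs]$, the formula
\[
\sigma'(X)=\bigoplus_{\beta\in\mathcal B}\big(\sigma(X)|_{V_\beta}-i\beta(X)\Id\big)
\]
defines a representation that agrees with $\sigma$ on $\fn$ and has only real eigenvalues. The kernel of $\ad$ lies in $\fn$, so $\sigma'\oplus\ad$ is faithful. Viewed as a real representation it still has only real eigenvalues, and so it is lower triangular in some basis.
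\end{proof}

Theorem \ref{thm: all metrics} now follows from Lemma \ref{lemma: Ado}, Theorem \ref{thm: general}, and the reduction to Eqn.~\ref{eqn: goal}. For simply-connected groups, this also gives a proof of Theorem \ref{thm: Einstein} that uses nothing from the theory of Einstein solvmanifolds.

\section{Final thoughts}

We close with comments on the two questions at the end of \cite{Jablonski}. The first asks whether the constant $c$ can be chosen freely.

\begin{remark}
For non-abelian $\fs$, small values of $c$ are impossible, whatever $n$ is. Let $\|\cdot\|$ be the Frobenius norm. For $Y,Z\in\ft(n,\R)$, the commutator $[Y,Z]$ has zero diagonal, so
\[
|[Y,Z]|_\ft=\|[Y,Z]\|\le 2\|Y\|\,\|Z\|\le 2|Y|_\ft\,|Z|_\ft .
\]
Thus Eqn.~\ref{eqn: goal} forces $c\ge\frac14|[X,X']|^2$ for all unit vectors $X,X'\in\fs$.
\end{remark}

The second asks for the least possible $n$. We do not determine it, but our construction gives a linear bound.

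\begin{remark}
For a non-flat Einstein or admissible algebra of dimension $d$, one may take $n=2d+2$. Indeed, Steps 1 and 2 give $n=1+N+d$ from any $\rho:\fs\to\ft(N,\R)$ and any $v$ for which $X\mapsto\rho(X)v$ is injective. With $A$ as in (\ref{eqn: A}), let $\rho$ be the sum of the adjoint action on the ideal $\R A+\fn$ and the one-dimensional representations given by a basis of $(\fs/\fn)^*$. Then $N=d+1$. Take $v=(A,1,\dots,1)$. If $\rho(X)v=0$, then $X\in\fn$ and $[X,A]=0$, so $X=0$.
\end{remark}

\end{document}
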